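\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title[A Greedy Steinitz Theorem]{A Greedy Steinitz Theorem and the Convex Greedy Embedding Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the convex greedy embedding conjecture of Papadimitriou and Ratajczak: every $3$-connected planar graph has a drawing with convex faces in which greedy routing always succeeds.

More precisely, we show that every $3$-connected planar graph $G$ with $n$ vertices has a greedy embedding in the \emph{real line}, with integer coordinates smaller than $2^{n-1}$. This embedding extends to a strictly convex greedy drawing with $O(n^2)$ bits per coordinate. It also extends to a convex $3$-polytope with graph $G$ that is greedy for the Euclidean distance in $\R^3$.
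\end{abstract}

\maketitle

\section{Introduction}

\noindent
A placement of the vertices of a graph in Euclidean space is \emph{greedy} if, for any two distinct vertices $v$ and $w$, some neighbor of $v$ is strictly closer to $w$ than $v$ is. A message can then be delivered by repeatedly passing it to a neighbor nearer to its destination. Papadimitriou and Ratajczak~\cite{PR} conjectured that every $3$-connected planar graph has a greedy embedding in the plane. Their \emph{convex greedy embedding conjecture} asks in addition that the drawing be free of crossings and have convex faces.

The first conjecture was proved by Leighton and Moitra~\cite{LM} and by Angelini, Frati and Grilli~\cite{AFG}. The second was proved for triangulations by Dhandapani~\cite{Dh}. To our knowledge, the strongest general result is that of Da Lozzo, D'Angelo and Frati~\cite{DDF}, who obtain greedy drawings without crossings, but with faces that need not be convex. Our main result (Theorem~\ref{t:line}) concerns embeddings in a line, and it implies the conjecture in the following form.

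\begin{cor}\label{c:plane}
Every $3$-connected plane graph with $n$ vertices has a greedy drawing in which all faces are strictly convex polygons. Such a drawing can be found in polynomial time, on a $2^{O(n^2)}\times 2^{O(n^2)}$ integer grid.
\end{cor}

The same embedding in the line gives a version of Steinitz's theorem in which greedy routing works along the edges of the polytope.

\begin{cor}\label{c:polytope}
Every $3$-connected planar graph is the graph of a convex polytope whose vertices form a greedy embedding in $\R^3$.
\end{cor}

It may be surprising that one dimension is enough. A Hamiltonian path clearly gives a greedy embedding in the line, but many $3$-connected planar graphs have no such path. The point is that a greedy step is allowed to overshoot its target. For example, $K_{2,4}$ has no Hamiltonian path. If its two vertices of degree four are placed at $1$ and $6$, and the others at $0,2,5,7$, then the embedding is greedy, and a message from $2$ to $5$ travels through~$6$.

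\medskip

The proofs in~\cite{LM,AFG} find a spanning cactus in the graph and draw it greedily. This uses both dimensions of the plane and gives no control over the remaining edges. In~\cite{DDF} all edges are controlled, through an induction that maintains planarity and greediness together.

Our construction instead resembles the one that Pak and Wilson~\cite{PW} used to realize triangulations as polytopes with small coordinates. They take the graph apart by \emph{shedding} boundary vertices and record the process in a binary tree. The tree dictates the horizontal spacing of the vertices across a very wide base. The other coordinates are then used to make the drawing convex and to lift it. We show that a suitable shedding process produces a tree whose horizontal spacing is \emph{already greedy}. The other coordinates are then free to take care of convexity, since a horizontal stretch makes their effect on distances negligible.

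Two ingredients are borrowed. The graphs that arise during shedding are the circuit graphs of Barnette~\cite{Ba}. Their decomposition into chains of blocks goes back to Gao and Richter~\cite{GR}, and decompositions of this kind also underlie~\cite{LM,AFG,DDF}. Convex drawings with one prescribed coordinate were studied in~\cite{CGT,HN,KKL}. The new ingredients are the trees of Section~\ref{s:line}, and the treatment of an arbitrary outer face in Section~\ref{s:lift}.

\smallskip

Section~\ref{s:def} fixes terminology and states the classical theorems we need. The embedding in the line is built in Section~\ref{s:line}. We extend it to a convex drawing in Section~\ref{s:plane} and to a polytope in Section~\ref{s:lift}. Section~\ref{s:fin} contains remarks and open problems.

\bigskip

\section{Definitions and basic results}\label{s:def}

\noindent
All graphs are finite and simple. We write $u\sim v$ for adjacent vertices, and $G[X]$ for the subgraph of $G=(V,E)$ induced by $X\subseteq V$. A map $p:V\to\R^d$ is \emph{greedy} if for all distinct $v,w\in V$ there is a vertex $u\sim v$ with
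\[
\|p(u)-p(w)\|<\|p(v)-p(w)\|.
\]
A greedy map is necessarily injective.

If the outer face of a plane graph $G$ is bounded by a cycle, we denote this cycle by $\partial G$. Vertices and edges not on $\partial G$ are \emph{interior}. A map $p:V\to\R^2$ is a \emph{strictly convex drawing} if the segments $p(u)p(v)$, $uv\in E$, form a plane graph with the same faces and outer face as $G$, and every face cycle, including $\partial G$, is a convex polygon with all angles less than~$\pi$.

A \emph{circuit graph} is a plane graph $G$ whose outer face is bounded by a cycle, and such that
\begin{equation}\label{e:circuit}
\text{for every $X\subset V$ with $|X|\le2$, each component of $G-X$ meets $\partial G$.}
\end{equation}
Taking $|X|\le 1$ shows that circuit graphs are $2$-connected. Every $3$-connected plane graph is a circuit graph. The next two lemmas are essentially known (cf.~\cite{Ba,GR}), and we prove them in the form needed here.

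\begin{lemma}\label{l:inside}
Let $C$ be a cycle in a circuit graph $G$. Then the subgraph $G_C$ formed by $C$ and everything inside it is a circuit graph.
\end{lemma}

\begin{proof}
Let $|X|\le 2$. A component of $G_C-X$ that misses $C$ consists of vertices strictly inside $C$. These have no neighbors outside $G_C$. So it is also a component of $G-X$, and it misses $\partial G$, contrary to~\eqref{e:circuit}.
\end{proof}

A \emph{chain from $c_0$ to $c_k$} is a union of plane graphs $B_1,\dots,B_k$, called its \emph{blocks}, with the following properties. Each $B_i$ is a single edge or a circuit graph, and $c_{i-1},c_i$ are distinct vertices on the outer face of $B_i$. Consecutive blocks $B_i$, $B_{i+1}$ share only the vertex $c_i$, and other pairs of blocks are disjoint. We allow $k=0$, in which case the chain is the single vertex $c_0$.

\begin{lemma}\label{l:chain}
Let $G$ be a circuit graph, and let $Y\subset V$ be such that $G[Y]$ is connected and $Q=\partial G-Y$ is a path, with ends $a$ and $b$. Put $K=G-Y$. Suppose that for every vertex $v$ of $K$, each component of $K-v$ meets $Q$. Then $K$ is a chain from $a$ to $b$. Moreover, $Q$ passes through $c_0,\dots,c_k$ in this order, and its part between $c_{i-1}$ and $c_i$ lies in $B_i$.
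\end{lemma}

\begin{proof}
If $a=b$, then taking $v=a$ shows that $K$ is a single vertex. Assume that $a\ne b$. The graph $K$ is connected, since a component missing $Q$ would also be a component of $K-a$.

Let $v$ be a cut vertex of $K$. As $Q-v$ has at most two components, $v$ is an inner vertex of $Q$, and $K-v$ has exactly two components, one containing $a$ and the other containing $b$. Thus, in the tree of blocks and cut vertices of $K$, every cut vertex has degree two and lies on the path from the block of $a$ to the block of $b$. So the tree is equal to this path. Number its blocks $B_1,\dots,B_k$ and its cut vertices $c_1,\dots,c_{k-1}$ in order, and put $c_0=a$, $c_k=b$. Every path from $a$ to $b$ in $K$ traverses the blocks in order, which gives the assertion about $Q$. The vertices $c_i$ lie on $\partial G$, hence on the outer face of each block containing them.

Finally, suppose that $B_i$ is not a single edge, and let $C$ be its outer cycle. The connected graph $G[Y]$ misses $C$ and contains a vertex of $\partial G$, so it lies outside $C$. Hence $G_C$ is a subgraph of $K$. By Lemma~\ref{l:inside} it is a circuit graph, and in particular it is $2$-connected. Since it contains the block $B_i$, it equals $B_i$.
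\end{proof}

Suppose that a weight $\lambda_{vu}>0$ is given for every interior vertex $v$ and every $u\sim v$. A function $f$ on $V$ is \emph{harmonic} if
\[
\sum_{u\sim v}\lambda_{vu}\bigl(f(u)-f(v)\bigr)=0\qquad\text{for every interior vertex $v$.}
\]
By the maximum principle, every function on the vertices of $\partial G$ has a unique harmonic extension. We use Tutte's theorem, in the version that allows weights which are not symmetric, and the Maxwell--Cremona theorem.

\begin{thm}[\cite{T}, see also \cite{GGT}]\label{t:tutte}
Let $G$ be a $3$-connected plane graph. If $p:V\to\R^2$ is harmonic and maps the vertices of $\partial G$, in order, to the corners of a strictly convex polygon, then $p$ is a strictly convex drawing.
\end{thm}

\begin{thm}[see \cite{Wh,R,RRS}]\label{t:maxwell}
Let $p$ be a strictly convex drawing of a $3$-connected plane graph $G$. Let $\omega:E\to\R$ be positive on all interior edges, and suppose that
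\[
\sum_{u\sim v}\omega(uv)\bigl(p(u)-p(v)\bigr)=0\qquad\text{for every $v\in V$.}
\]
Then there is a function $z:V\to\R$ such that the points $(p(v),z(v))$ are the vertices of a convex polytope with graph~$G$.
\end{thm}

\bigskip

\section{Drawing the graph on a line}\label{s:line}

\subsection{The Routing Tree of a Graph}
We begin with the easier half of the construction, which turns a tree into coordinates. Consider a rooted tree in which every internal node has a left and a right child, and whose leaves are the vertices of a graph $G$, each occurring once. The leaves are ordered from left to right. We call this a \emph{routing tree} for $G$ if the following holds at every internal node, where $L$ and $R$ denote the sets of leaves below its left and right child:
\begin{equation}\label{e:tree}
\begin{gathered}
\text{the last vertex of $L$ has a neighbor in $R$, and}\\
\text{the first vertex of $R$ has a neighbor in $L$.}
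\end{gathered}
\end{equation}
If the first leaf is $s$ and the last leaf is $t$, we speak of a routing tree \emph{from $s$ to $t$}. Note that the last vertex of $L$ need not be adjacent to the first vertex of $R$.

\begin{lemma}\label{l:space}
Suppose that a graph $G$ with $n$ vertices has a routing tree from $s$ to $t$. Then there are an integer $N\le 2^{n-1}$ and a greedy map $x:V\to\{0,\dots,N-1\}$ that increases along the leaves, with $x(s)=0$ and $x(t)=N-1$.
\end{lemma}

\begin{proof}
We use induction on $n$, taking $N=1$ when $n=1$. For $n>1$, let $L$ and $R$ be the two sets at the root. The two subtrees are routing trees for $G[L]$ and $G[R]$. They give greedy maps $x_L,x_R$ and integers $N_L,N_R$. Put $M=\max\{N_L,N_R\}$, and define
\[
x=x_L\ \text{ on $L$},\qquad x=x_R+(N_L-1)+M\ \text{ on $R$}.
\]
Two vertices on the same side are at distance at most $M-1$, and two vertices on opposite sides are at distance at least $M$.

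We check the greedy condition for a pair $v,w$. If both lie on the same side, it holds by induction. By symmetry we may now assume that $v\in L$ and $w\in R$. Let $\ell$ be the last vertex of $L$. If $v\neq\ell$, then by induction $v$ has a neighbor $u\in L$ that is closer to $\ell$. Hence $x(v)<x(u)\le x(\ell)<x(w)$, and $u$ is closer to $w$ as well. If $v=\ell$, then by~\eqref{e:tree} it has a neighbor $u\in R$, and
\[
|x(u)-x(w)|\le M-1<|x(v)-x(w)|.
\]
Thus $x$ is greedy. Finally, if the two sides have $m\ge m'$ vertices, then
\[
N=N_L+N_R+M-1\le 2^{m}+2^{m'-1}-1\le 2^{m+m'-1}. \qedhere
\]
\end{proof}

Routing trees can be joined end to end.

\begin{lemma}\label{l:glue}
Let $G_1$ and $G_2$ be graphs with exactly one common vertex $c$. If $G_1$ has a routing tree $T_1$ from $a$ to $c$, and $G_2$ has a routing tree $T_2$ from $c$ to $b$, then $G_1\cup G_2$ has a routing tree from $a$ to $b$.
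\end{lemma}

\begin{proof}
Replace the first leaf $c$ of $T_2$ with the tree $T_1$. Nothing changes at the internal nodes of $T_1$. At an internal node of $T_2$, the set $R$ is unchanged. The set $L$ is either unchanged, or it gains the vertices of $G_1-c$, all of which come before $c$. In both cases the last vertex of $L$ stays the same. So~\eqref{e:tree} continues to hold.
\end{proof}

\medskip

\subsection{Shedding a Boundary Vertex}
Removing a boundary vertex $s$ from a circuit graph leaves a chain. If the prescribed last vertex $t$ lies in the middle of this chain, then Lemma~\ref{l:glue} covers only the blocks on one side of $t$. The next lemma shows that the blocks on the other side can be grouped with $s$ to form a second chain.

\begin{lemma}\label{l:shed}
Let $G$ be a circuit graph, and let $s,t$ be distinct vertices of $\partial G$. Then there is a partition $V=L\sqcup R$ such that
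\begin{enumerate}
\item[(i)] $G[L]$ is a chain from $s$ to a vertex that has a neighbor in $R$, and
\item[(ii)] $G[R]$ is a chain from a neighbor of $s$ to $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the two neighbors of $s$ on $\partial G$, named so that $t\ne b$. By~\eqref{e:circuit}, Lemma~\ref{l:chain} applies to $Y=\{s\}$. Thus $G-s$ is a chain with blocks $B_1,\dots,B_k$, from $c_0=a$ to $c_k=b$. Since $t\neq c_k$, we can choose $j$ with $t\in B_j$ and $t\ne c_j$. Define
\[
R=V(B_j)\cup\dots\cup V(B_k),\qquad L=V\smallsetminus R,\qquad c=c_{j-1}.
\]
The vertex $t$ lies on $\partial G$, hence on the outer face of $B_j$. So the blocks $B_k,B_{k-1},\dots,B_j$ make $G[R]$ a chain from $b$ to $t$. This proves~(ii).

For~(i), we apply Lemma~\ref{l:chain} to $Y=R$. The graph $G[R]$ is connected. The cycle $\partial G$ reads $s,a,\dots,c,\dots,b$, and its vertices in $R$ are those from $c$ to $b$. Therefore $Q=\partial G-R$ is a path from $s$ to the vertex $\ell$ that precedes $c$ on this cycle. (If $j=1$, then $\ell=s$.)

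Let $v\in L$, and let $H$ be a component of $G[L]-v$. We must show that $H$ meets $Q$. This is clear if $s\in H$. Otherwise all vertices of $H$ lie in $B_1\cup\dots\cup B_{j-1}$ and differ from $c$, so their neighbors lie in $L\cup\{c\}$. Hence $H$ is a component of $G-\{v,c\}$. By~\eqref{e:circuit} it meets $\partial G$, and since it is contained in $L$, it meets $Q$.

By Lemma~\ref{l:chain}, the graph $G[L]$ is a chain from $s$ to $\ell$. The vertex $\ell$ is adjacent to $c\in R$, which proves~(i).
\end{proof}

\medskip

\subsection{The Embedding in the Line}

\begin{thm}\label{t:line}
Let $G$ be a circuit graph with $n$ vertices, for instance a $3$-connected plane graph, and let $s,t$ be distinct vertices of $\partial G$. Then $G$ has a routing tree from $s$ to $t$. Consequently, there is a greedy map $x:V\to\{0,1,\dots,2^{n-1}-1\}$ with minimum $x(s)=0$ and with maximum at $t$. It can be computed in polynomial time.
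\end{thm}

\begin{proof}
We use induction on $n$. Take the partition $V=L\sqcup R$ of Lemma~\ref{l:shed}. Each block of the chains $G[L]$ and $G[R]$ is a single edge or a circuit graph with fewer than $n$ vertices. So each block has a routing tree between any two distinct vertices of its outer face. This is trivial for an edge, and it is the inductive hypothesis otherwise.

By Lemma~\ref{l:glue}, the graph $G[L]$ has a routing tree from $s$ to a vertex with a neighbor in $R$. Likewise, $G[R]$ has a routing tree from a neighbor of $s\in L$ to $t$. Make these the left and right subtrees of a new root. Then~\eqref{e:tree} holds at the root, and we obtain a routing tree for $G$ from $s$ to $t$. Lemma~\ref{l:space} now gives the map $x$.

Each application of Lemma~\ref{l:shed} creates one of the $n-1$ internal nodes of the final tree, and requires only two decompositions into blocks. So the running time is polynomial.
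\end{proof}

\bigskip

\section{The convex drawing}\label{s:plane}

\noindent
Once the first coordinate is greedy, the others may be chosen freely.

\begin{lemma}\label{l:stretch}
Let $x:V\to\Z$ be greedy, and let $q:V\to\R^d$ be any map whose image has diameter less than $K$. Then $p=(Kx,q):V\to\R^{d+1}$ is greedy.
\end{lemma}

\begin{proof}
Given $v\neq w$, choose $u\sim v$ with $|x(u)-x(w)|\le|x(v)-x(w)|-1$. Then
\[
\|p(u)-p(w)\|<K|x(u)-x(w)|+K\le K|x(v)-x(w)|\le\|p(v)-p(w)\|. \qedhere
\]
\end{proof}

An injective function $x:V\to\R$ is \emph{bipolar}, with poles $s$ and $t$, if every vertex other than $s$ has a neighbor with a smaller value, and every vertex other than $t$ has a neighbor with a larger value. A greedy function with minimum at $s$ and maximum at $t$ is bipolar, as one sees by taking $s$ and $t$ as destinations. The following fact is standard.

\begin{lemma}\label{l:mono}
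Let $G$ be a $2$-connected plane graph with $\partial G=(b_0,b_1,\dots,b_k)$, and let $x$ be bipolar with poles $s=b_0$ and $t=b_k$. Then $x(b_0)<x(b_1)<\dots<x(b_k)$.
\end{lemma}

\begin{proof}
Suppose that $x(b_i)>x(b_{i+1})$. Since the minimum of $x$ is at $s$ and the maximum is at $t$, we have $0<i<k-1$. There is a decreasing path from $b_{i+1}$ to $s$, and an increasing path from $b_i$ to $t$. These paths are disjoint, as their ranges of values are disjoint. But $s,b_i,b_{i+1},t$ occur in this order on the outer cycle, which contradicts planarity.
\end{proof}

\begin{thm}\label{t:plane}
Every $3$-connected plane graph $G$ with $n$ vertices has a strictly convex greedy drawing with nonnegative integer coordinates smaller than $(n^2\,2^n)^n$. It can be computed in polynomial time.
\end{thm}

\begin{proof}
Choose an edge $st$ of $\partial G$. Let $x$ be given by Theorem~\ref{t:line}, and write $x(t)=N-1$, so that $N\le2^{n-1}$. For a vertex $b$ of $\partial G$, put
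\[
y(b)=x(b)\bigl(x(t)-x(b)\bigr).
\]
The points $(x(b),y(b))$ lie on a parabola. By Lemma~\ref{l:mono} they occur along it in the order of $\partial G$, so they form a strictly convex polygon.

Next we choose weights for which $x$ is harmonic (cf.~\cite{KKL}). For an interior vertex $v$, let
\[
\alpha_v=\sum_{u\sim v,\ x(u)>x(v)}\bigl(x(u)-x(v)\bigr),\qquad
\beta_v=\sum_{u\sim v,\ x(u)<x(v)}\bigl(x(v)-x(u)\bigr).
\]
Both are positive integers, because $x$ is bipolar. Put $\lambda_{vu}=\beta_v$ if $x(u)>x(v)$, and $\lambda_{vu}=\alpha_v$ otherwise. Then
\[
\sum_{u\sim v}\lambda_{vu}\bigl(x(u)-x(v)\bigr)=\beta_v\alpha_v-\alpha_v\beta_v=0.
\]
Extend $y$ harmonically to the interior vertices. By Theorem~\ref{t:tutte}, the map $(x,y)$ is a strictly convex drawing. By the maximum principle, $0\le y<N^2$.

The interior values of $y$ solve a nonsingular linear system with integer coefficients and at most $n-3$ unknowns. Let $D$ be the absolute value of its determinant. By Cramer's rule, $Dy$ takes integer values. Every weight is at most $nN$, so every row of the matrix has length at most $2n^2N$. Hadamard's inequality gives $D\le(2n^2N)^{n-3}$.

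Now define
\[
p(v)=\bigl(DN^2\,x(v),\ D\,y(v)\bigr).
\]
This is an affine image of $(x,y)$, so it is a strictly convex drawing. It is greedy by Lemma~\ref{l:stretch}, applied with $q=Dy$ and $K=DN^2$. Its coordinates are nonnegative integers smaller than
\[
DN^3\le(2n^2N)^n\le(n^2\,2^n)^n.
\]
The computation consists of finding $x$ and solving one linear system whose entries have $O(n)$ bits.
\end{proof}

This proves Corollary~\ref{c:plane}.

\bigskip

\section{Lifting to a polytope}\label{s:lift}

\noindent
To lift a drawing by Theorem~\ref{t:maxwell}, we need symmetric weights and equilibrium at the boundary vertices too. The second requirement is easy to meet when the outer face is a triangle. For larger faces it restricts the boundary polygon (see~\cite{RRS}), and in our setting the first coordinates of that polygon are already fixed. We find the second coordinates as the solution of an eigenvalue problem.

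\begin{thm}\label{t:heights}
Let $G$ be a $3$-connected plane graph, let $st$ be an edge of $\partial G$, and let $x$ be bipolar with poles $s$ and $t$. Then there are functions $y,z:V\to\R$ such that $(x,y)$ is a strictly convex drawing of $G$, and the points $(x(v),y(v),z(v))$ are the vertices of a convex polytope with graph $G$.
\end{thm}

\begin{proof}
Write $\partial G=(b_0,\dots,b_k)$ with $b_0=s$ and $b_k=t$. By Lemma~\ref{l:mono}, the values $x(b_i)$ increase with $i$. A face cycle of a $3$-connected plane graph has no chords, and deleting its vertices leaves a connected graph~\cite{T}. Thus the interior vertices induce a connected subgraph, and every $b_i$ has an interior neighbor.

\medskip

\noindent\textbf{Weights on the interior edges.}
Here we use a device from~\cite{CGT}. Since $x$ is bipolar, each interior edge can be prolonged in both directions to an increasing path which consists of interior edges and has both ends on $\partial G$. Fix one such path for each interior edge. Let $\varphi(uv)\ge1$ be the number of these paths that contain the interior edge $uv$, and put
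\[
\omega(uv)=\frac{\varphi(uv)}{|x(u)-x(v)|}>0.
\]
A path that enters an interior vertex from the left leaves it to the right. Hence $x$ is harmonic for the weights $\lambda_{vu}=\omega(uv)$.

\medskip

\noindent\textbf{A family of drawings.}
For $\kappa=(\kappa_1,\dots,\kappa_{k-1})\in\R^{k-1}$ we define a function $y$, and a map $p=(x,y)$, as follows. On $\partial G$, it is determined by $y(b_0)=y(b_k)=0$ and by
\[
\sigma_i-\sigma_{i+1}=\kappa_i\qquad(1\le i\le k-1),
\]
where $\sigma_i$ is the slope of the segment $p(b_{i-1})p(b_i)$. We extend $y$ harmonically to the interior. Both $y$ and the slopes depend linearly on $\kappa$. If all $\kappa_i$ are positive, then $p$ is a strictly convex drawing by Theorem~\ref{t:tutte}.

For $1\le i\le k-1$, let
\[
(X_i,Y_i)=\sum_{u\sim b_i,\ u\text{ interior}}\omega(ub_i)\bigl(p(u)-p(b_i)\bigr).
\]
The number $X_i$ does not depend on $\kappa$, while $Y_i$ is linear in $\kappa$. So there is a square matrix $A$ with
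\[
(A\kappa)_i=\sigma_{i+1}X_i-Y_i .
\]

We claim that all entries of $A$ are positive. Let $\kappa\ne0$ have nonnegative entries, and consider the function
\[
\delta_i(u)=\sigma_{i+1}\bigl(x(u)-x(b_i)\bigr)-\bigl(y(u)-y(b_i)\bigr).
\]
It measures how far $p(u)$ lies below the line through $p(b_i)$ and $p(b_{i+1})$. The polygonal path $p(b_0),\dots,p(b_k)$ is concave and not straight, so $\delta_i$ is nonnegative and not identically zero on $\partial G$. As $\delta_i$ is harmonic, it is nonnegative everywhere. If it vanished at an interior vertex, it would vanish at all neighbors of that vertex, then at all interior vertices, and then on all of $\partial G$. So $\delta_i$ is positive at every interior vertex, and
\[
(A\kappa)_i=\sum_{u\sim b_i,\ u\text{ interior}}\omega(ub_i)\,\delta_i(u)>0.
\]
Taking the coordinate vectors for $\kappa$ proves the claim.

\medskip

\noindent\textbf{Weights on the boundary edges.}
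For a real parameter $\mu$ and $1\le i\le k$, put
\[
H_i=\mu+X_1+\dots+X_{i-1},\qquad \omega(b_{i-1}b_i)=-\frac{H_i}{x(b_i)-x(b_{i-1})}.
\]
For $1\le i\le k-1$, the equilibrium equation at $b_i$ reads
\[
(X_i,Y_i)+H_i\,(1,\sigma_i)-H_{i+1}\,(1,\sigma_{i+1})=0.
\]
Its first coordinate holds because $H_{i+1}=H_i+X_i$. Its second coordinate is then equivalent to
\begin{equation}\label{e:eigen}
H_i\,\kappa_i=(A\kappa)_i .
\end{equation}

Let $\mu_0$ be the value of $\mu$ at which the smallest of $H_1,\dots,H_{k-1}$ is zero. For $\mu>\mu_0$, the matrix $(A_{ij}/H_i)$ has positive entries. Its spectral radius $\rho(\mu)$ is continuous in $\mu$ and tends to $0$ as $\mu\to\infty$. It is at least as large as every diagonal entry $A_{ii}/H_i$, so it tends to infinity as $\mu\to\mu_0$. Fix $\mu$ with $\rho(\mu)=1$. By the Perron--Frobenius theorem, the system~\eqref{e:eigen} has a solution $\kappa$ with positive entries. For this $\kappa$, the map $p$ is a strictly convex drawing, and the equilibrium equation holds at every vertex except possibly $s$ and $t$.

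It remains to choose $\omega(st)$. Set it to zero for the moment, and let
\[
f(v)=\sum_{u\sim v}\omega(uv)\bigl(p(u)-p(v)\bigr).
\]
Since the weights are symmetric, $\sum_vf(v)=0$ and $\sum_v\det(p(v),f(v))=0$. Only $s$ and $t$ contribute to these sums. Hence $f(t)=-f(s)$, and $f(s)$ is parallel to $p(t)-p(s)$. So one value of $\omega(st)$ cancels both $f(s)$ and $f(t)$. Theorem~\ref{t:maxwell} now provides the function $z$.
\end{proof}

\begin{thm}\label{t:polytope}
Every $3$-connected plane graph $G$ is the graph of a convex polytope $P\subset\R^3$ with the following properties. The vertices of $P$ form a greedy embedding in $\R^3$, their projection to the first two coordinates is a strictly convex greedy drawing of $G$, and their projection to the first coordinate is a greedy embedding in the line.
\end{thm}

\begin{proof}
Choose an edge $st$ of $\partial G$, take $x$ from Theorem~\ref{t:line}, and take $y,z$ from Theorem~\ref{t:heights}. Let $K$ exceed the diameter of the image of $(y,z)$. The points $(Kx(v),y(v),z(v))$ are still the vertices of a convex polytope with graph $G$. The map $Kx$ is greedy, and so are $(Kx,y)$ and $(Kx,y,z)$, by Lemma~\ref{l:stretch}.
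\end{proof}

This proves Corollary~\ref{c:polytope}.

\bigskip

\section{Final remarks and open problems}\label{s:fin}

\subsection{}
Convex greedy drawings of all $3$-connected plane graphs were previously known for a distance function designed for that purpose, see~\cite{WH}. The proof of Lemma~\ref{l:stretch} uses only the inequalities $|a|\le\|(a,b)\|\le|a|+|b|$. So the drawing of Theorem~\ref{t:plane} is greedy for all the $\ell_p$ norms, $1\le p\le\infty$, at the same time.

\subsection{}
Papadimitriou and Ratajczak~\cite{PR} showed how to route greedily on a polytope whose edges are tangent to a sphere. Their rule compares inner products with the destination. In Theorem~\ref{t:polytope} the rule compares ordinary distances.

\subsection{}
Mihalisin and Klee~\cite{MK} characterized the orientations of a $3$-connected planar graph that are induced by a linear function on some realization. Theorem~\ref{t:heights} assumes that the poles are adjacent, but it prescribes the actual values of the function, which is what greediness requires. Realizations with control over one coordinate were constructed in~\cite{CGT,Sch} in order to obtain good vertex resolution. Can the values be prescribed for every orientation allowed by~\cite{MK}?

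\subsection{}
Our drawings are very thin, and the grid in Theorem~\ref{t:plane} is far from polynomial. We give no bound on the coordinates in Theorem~\ref{t:polytope}. Some trees need exponential area in every greedy drawing~\cite{ADF}. We do not know whether every $3$-connected plane graph has a \emph{convex} greedy drawing of polynomial area; see~\cite{DDF2} for results on special classes.

\subsection{}
The size of the lifting in~\cite{PW} is governed by the shedding diameter. In the same way, the length of our embedding in the line is governed by the height $h$ of the routing tree: the recursion in Lemma~\ref{l:space} gives $N\le3M$ at each node, and hence $N\le3^h$. It would be interesting to know which planar graphs have routing trees of logarithmic height, and whether exponential length is ever necessary for a greedy embedding of a $3$-connected planar graph in the line.

\bigskip

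\end{document}
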